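\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\co}{\mathbb{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\hht}{\mathcal{H}(T,A,\mu)}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\clos}{\operatorname{clos}}

\begin{document}

\title[Short proofs for Cauchy--de Branges spaces]
{Uniqueness sets and nearly invariant subspaces
in Cauchy--de Branges spaces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short self-contained proofs of A.~Baranov's theorems on
Cauchy--de Branges spaces. The description of nearly invariant subspaces
of finite codimension is reduced to a dimension count and Lagrange
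interpolation. The uniqueness theorem, the two spectra theorem and the
polynomial density criterion follow from one inequality for area means,
and the Riesz basis theorem is then obtained without counting zeros.
The density criterion is proved without a separation hypothesis, for
every spectrum with finite convergence exponent.
\end{abstract}

\maketitle

\section{Introduction}

A de Branges space of entire functions \cite{br} can be realized as a space
of Cauchy transforms of discrete measures on the real line. Allowing the
atoms to lie anywhere in the plane leads to a wider class of Hilbert spaces,
introduced by Yu.~Belov, T.~Mengestie and K.~Seip \cite{bms} and studied
further in \cite{abb, loc, bar18}. A.~Baranov \cite{bar} carried two parts of
the de Branges theory over to this class. One concerns distinguished systems
of reproducing kernels, and the other the domain of multiplication by $z$.
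The purpose of this note is to simplify the proofs.

Fix a sequence $T=\{t_n\}_{n\ge1}$ of distinct points of $\co$ tending to
infinity, a measure $\mu=\sum_n\mu_n\delta_{t_n}$ with $\mu_n>0$ and
$\sum_n \mu_n(1+|t_n|^2)^{-1}<\infty$, and an entire function $A$ whose zeros
are simple and form the set $T$. For a function $u$ on $T$ put
$$
\Ca u(z)=\int\frac{u(t)\,d\mu(t)}{z-t},
\qquad\text{provided that}\quad \int\frac{|u(t)|}{1+|t|}\,d\mu(t)<\infty .
$$
Whenever we write $\Ca u$, this condition is understood to hold. It is
automatic for $u\in L^2(\mu)$. The {\it Cauchy--de Branges space}
(CdB-space) $\hh=\hht$ consists of the entire functions
$$
f=A\cdot\Ca u,\qquad u\in L^2(\mu),\qquad \|f\|_{\hh}=\|u\|_{L^2(\mu)}.
$$
We call $u$ the {\it density} of $f$ and denote it by $\hat f$. The
reproducing kernel of $\hh$ at $w$ is denoted by $K_w$. As in \cite{bar}, the
space is of the {\it convergence class} if
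$\sum_n\mu_n(1+|t_n|)^{-1}<\infty$, is {\it small} if $\sum_n\mu_n<\infty$,
and is {\it of finite order} if all its elements are.

The five theorems below are Theorems 1.5--1.9 of \cite{bar}, the last one in a
stronger form. These are all the new theorems stated in the introduction of
that paper. The simplification is greatest for Theorem \ref{dom}.

\subsection{Zeros of the functions $B_\gamma$}
For a space of the convergence class and $\gamma\in\co$ let
$$
B_\gamma(z)=A(z)\bigg(\gamma+\sum_n\frac{\mu_n}{t_n-z}\bigg).
$$
Note that $B_\gamma(t_n)=-A'(t_n)\mu_n\ne0$. Zero sets are always taken with
multiplicities.

\begin{theorem}
\label{comp}
Suppose that $\hh$ is of the convergence class and of finite order.

1. If $\gamma\ne0$, then no nonzero element of $\hh$ vanishes on
$\ZZ(B_\gamma)$.

2. If $\hh$ is small, then $B_0\in\hh$, and the elements of $\hh$ vanishing on
$\ZZ(B_0)$ are exactly the constant multiples of $B_0$.
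\end{theorem}

\begin{theorem}
\label{two}
Let $\hht$ and $\hh(\tilde T,\tilde A,\tilde\mu)$ be of the convergence class
and of finite order. Suppose that $\ZZ(B_\alpha)=\ZZ(\tilde B_\alpha)$ and
$\ZZ(B_\beta)=\ZZ(\tilde B_\beta)$ for two distinct nonzero numbers
$\alpha,\beta$. Then $T=\tilde T$, $\mu=\tilde\mu$, and $\tilde A/A$ is an
entire function without zeros.
\end{theorem}

The proofs in \cite{bar} combine two results. The first is an estimate of
$L^p$ means of Cauchy transforms on circles, $p<1$
\cite[Chapter 5, Theorem 6.1]{go}. The second is A.~Borichev's Liouville
theorem for functions bounded off a set of zero area density
\cite[Lemma 4.2]{bbb}, for which B.\,N.~Khabibullin \cite{khab} found an
elementary proof. The earlier operator version of Theorem \ref{comp},
\cite[Theorem 2.1]{bar18}, also goes through exceptional sets. We use neither
result. Instead we apply Khabibullin's idea of comparing the radii $R$ and
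$2R$ directly to a pointwise inequality. All that we then need to know about
Cauchy transforms is that $1/|z|$ is locally integrable in the plane.

The set $T$ is {\it power separated with exponent} $N>-1$ if
${\rm dist}\,(t_n,T\setminus\{t_n\})\gtrsim(1+|t_n|)^{-N}$.

\begin{theorem}
\label{bas}
Let $\hh$ be small, let $T$ be power separated with exponent $N$, and let
$\big((1+|t_n|)^{2N}\mu_n\big)\in\ell^p$ for some $p\in(0,\infty)$. If
$\gamma\ne0$ and $B_\gamma$ has only simple zeros, then
$\{K_s/\|K_s\|\}_{s\in\ZZ(B_\gamma)}$ is a Riesz basis in $\hh$.
\end{theorem}

The case $N=0$, $p=1$ covers all small spaces with separated $T$. As in
\cite{bar}, we use N.\,K.~Bari's method of quadratically close systems. There,
all zeros of $B_\gamma$ are first matched with the points of $T$ by means of
an infinite product. We only have to find one zero near each distant $t_n$,
since Theorem \ref{comp} takes care of the others.

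\subsection{The domain of multiplication and nearly invariant subspaces}
For an integer $N\ge1$ put $\DD_{z^N}=\{f\in\hh:\ z^Nf\in\hh\}$. A closed
subspace $\hh_0\subset\hh$ is {\it nearly invariant} if $f\in\hh_0$ and
$f(w)=0$ imply $f/(z-w)\in\hh_0$, for every $w\in\co$.

\begin{theorem}
\label{dom}
For any CdB-space $\hh$ and any $N\ge1$ the following conditions are
equivalent:
\begin{enumerate}
\item[(i)] some nearly invariant subspace of $\hh$ has codimension $N$;
\item[(ii)] $\clos\DD_{z^N}$ has codimension $N$ in $\hh$;
\item[(iii)] $\sum_n|t_n|^{2N-2}\mu_n<\infty$.
\end{enumerate}
When they hold, the only nearly invariant subspace of codimension $N$ is
$$
\clos\DD_{z^N}=\{G_0,\dots,G_{N-1}\}^\perp,\qquad
G_j(z)=A(z)\sum_n\frac{\bar t_n^{\,j}\mu_n}{z-t_n}.
$$
\end{theorem}

The hard part of the proof in \cite[Section 7]{bar} is the implication
(i)$\Rightarrow$(iii), together with uniqueness. It is done by writing a matrix
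equation for a basis of $\hh_0^\perp$, solving it in rational functions, and
then excluding poles and finitely supported terms by constructing test
functions. We replace this analysis by one observation: the functions
$f,zf,\dots,z^Nf$ are linearly dependent modulo $\hh_0$. This device is
familiar for $z$-invariant subspaces of finite codimension (see, e.g.,
\cite{ab}). Here division removes the resulting polynomial altogether.

\begin{theorem}
\label{stro}
Suppose that $T$ has finite convergence exponent. Then the following are
equivalent:

1. $\hh$ has nearly invariant subspaces of all finite codimensions, and every
nonzero nearly invariant subspace has finite codimension.

2. The polynomials belong to $L^2(\mu)$ and are dense in it.
\end{theorem}

In \cite{bar} this is proved for power separated $T$, by way of the theorem on
strong localization of zeros \cite[Theorem 1.2]{loc}. Our proof does not use
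localization, and so needs no separation. It combines the inequality behind
Theorem \ref{comp} with two known ideas. One is the auxiliary entire function
from de Branges' proof of the Ordering Theorem \cite[Theorem 35]{br}, which was
adapted to CdB-spaces in \cite{abb}. The other is the use of the first
nonvanishing moment, as in the work of A.~Aleman, A.~Baranov, Yu.~Belov and
H.~Hedenmalm on Fock-type spaces \cite[Theorem 1.1]{abbh}.

\medskip
\noindent
\textbf{Organization of the paper.} Section \ref{prelim} contains two
elementary lemmas. Theorems \ref{comp} and \ref{two} are proved in Section
\ref{uniq}, and Theorems \ref{bas}, \ref{dom} and \ref{stro} in Sections
\ref{riesz}, \ref{codim} and \ref{poly}, respectively. The proof of Theorem
\ref{dom} depends only on Subsection \ref{division}. Only textbook facts are
used without proof.

\medskip
\noindent
\textbf{Notations.} The symbols $\lesssim$ and $\asymp$ denote one-sided and
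two-sided estimates up to positive constant factors. We write $\ZZ(f)$ for the
zero set of $f$ and $D(z,R)$ for the open disc with center $z$ and radius $R$.
The mean value of $\psi$ over $D(0,R)$ with respect to area is denoted by
$[\psi]_R$. The letter $t$ stands for the variable on $T$.

\section{Preliminaries}
\label{prelim}

\subsection{Division}
\label{division}
The density of $f\in\hh$ is given by $\hat f(t_n)=f(t_n)/(A'(t_n)\mu_n)$.
Hence, if $p$ is a polynomial and both $f$ and $pf$ are in $\hh$, then $pf$
has density $p\hat f$. Writing $z-w=(z-t)+(t-w)$ we also get
\begin{equation}
\label{shift}
(z-w)\,\Ca u(z)=\int u\,d\mu+\Ca\big((t-w)u\big)(z),\qquad u\in L^1(\mu).
\end{equation}

\begin{lemma}
\label{div}
If $f\in\hh$ and $f(w)=0$, then $f/(z-w)\in\hh$. The density $u$ of this
quotient belongs to $L^1(\mu)$, and $\int u\,d\mu=0$.
\end{lemma}

\begin{proof}
Put $u(t)=\hat f(t)/(t-w)$ for $t\in T\setminus\{w\}$. This function is square
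integrable, and it is integrable by the Cauchy--Schwarz inequality. If
$w\notin T$, then $\int u\,d\mu=-f(w)/A(w)=0$. If $w\in T$, then
$\hat f(w)=0$, and we define $u(w)$ so that $\int u\,d\mu=0$. In both cases
$(t-w)u=\hat f$ on $T$, and \eqref{shift} gives $(z-w)A\,\Ca u=f$.
\end{proof}

Let $f\in\DD_{z^N}$. Dividing $z^Nf$ repeatedly by $z$, we see that
$pf\in\hh$ whenever $\deg p\le N$. If $\deg p<N$, the lemma applies to $zpf$
at $w=0$, and so
\begin{equation}
\label{mom}
\int p\hat f\,d\mu=0,\qquad f\in\DD_{z^N},\quad \deg p<N.
\end{equation}

\subsection{Area means}
For an entire function $h$, the function $v=\log(1+|h|)$ is nonnegative and
subharmonic. Since $D(z,R)\subset D(0,2R)$ for $|z|\le R$,
\begin{equation}
\label{sub}
\max_{|z|\le R}v(z)\le4\,[v]_{2R}.
\end{equation}

\begin{lemma}
\label{mean}
Every Cauchy transform $\Ca u$ satisfies $[\,|\Ca u|\,]_R\to0$ as
$R\to\infty$. If $A$ is of finite order, then so is $A\,\Ca u$.
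\end{lemma}

\begin{proof}
The mean of $|z-t|^{-1}$ over $z\in D(0,R)$ is $\lesssim(R+|t|)^{-1}$. For
$|t|\ge2R$ this holds pointwise. For $|t|<2R$ we enlarge the disc to
$D(t,3R)$, over which the integral equals $6\pi R$. Thus, by dominated
convergence,
$$
[\,|\Ca u|\,]_R\lesssim\int\frac{|u(t)|}{R+|t|}\,d\mu(t)\to0 .
$$
The second claim follows from \eqref{sub} and the inequality
$\log(1+|A\,\Ca u|)\le\log(1+|A|)+|\Ca u|$.
\end{proof}

As $A/(z-t_1)\in\hh$, it follows that $\hh$ is of finite order exactly when
$A$ is (cf.\ \cite[Lemma 2.5]{abb}). In that case the functions $B_\gamma$ are
of finite order too. We will also use the standard fact that a quotient of
entire functions of finite order, if entire, is of finite order
\cite[Chapter I]{lev}.

Multiplication by a zero-free entire function $S$ maps $\hht$ unitarily onto
$\hh(T,SA,\mu)$ and preserves zeros and densities. So in Theorems \ref{bas}
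and \ref{stro} we may take $A$ to be a canonical product, and assume that
$\hh$ is of finite order. Indeed, a power separated set has
$O(R^{2+2\max(N,0)})$ points in $D(0,R)$, and hence has finite convergence
exponent.

\section{Proofs of Theorems \ref{comp} and \ref{two}}
\label{uniq}

The comparison of two radii in the next lemma is taken from \cite{khab}. What
we add is inequality \eqref{key}, which makes exceptional sets unnecessary.

\begin{lemma}
\label{liou}
Let $\psi\ge0$ be measurable, with $[\psi]_R\to0$ as $R\to\infty$, and let
$k\ge0$ be an integer. Suppose that $h$ is an entire function of finite order
and $|h(z)|\le|z|^k\psi(z)$ for almost all $z$ such that $\psi(z)<1$. Then $h$
is a polynomial of degree less than $k$. In particular, $h=0$ if $k=0$.
\end{lemma}

\begin{proof}
Let $k=0$, and put $v=\log(1+|h|)$ and $m(R)=\max_{|z|\le R}v(z)$. Almost
everywhere,
\begin{equation}
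\label{key}
v\le\psi\,(1+v).
\end{equation}
Indeed, this is trivial where $\psi\ge1$, and elsewhere $v\le|h|\le\psi$.
By \eqref{sub},
$$
m(R)\le4\,[\psi]_{2R}\,\big(1+m(2R)\big).
$$
If $h\ne0$, then $m$ is positive and nondecreasing, and so
$m(2R)/m(R)\to\infty$. Thus $m(2^j)$ grows faster than any geometric
progression, which is impossible for a function of finite order.

For $k\ge1$ write $h=p+z^kh_1$, where $\deg p<k$ and $h_1$ is entire. Choose
$C\ge1$ with $|p(z)|\le C|z|^{k-1}$ for $|z|\ge1$. The case $k=0$ applies to
$h_1$ and $\psi+C/|z|$, so $h_1=0$.
\end{proof}

\begin{corollary}
\label{cor}
Let $h$ be an entire function of finite order such that
$$
h\cdot(\gamma+\Ca u_1)=z^k\,\Ca u_2,\qquad \gamma\ne0.
$$
Then $h$ is a polynomial of degree less than $k$, and $h=0$ if $k=0$.
\end{corollary}

\begin{proof}
Take $\psi=2(|\Ca u_1|+|\Ca u_2|)/|\gamma|$. Its means tend to zero by Lemma
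\ref{mean}. Where $\psi<1$ we have $|\gamma+\Ca u_1|>|\gamma|/2$, and hence
$|h|\le|z|^k\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
1. If $f\in\hh$ vanishes on $\ZZ(B_\gamma)$, then $h=f/B_\gamma$ is entire and
of finite order, and $h\cdot(\gamma-\Ca1)=\Ca\hat f$. By Corollary \ref{cor},
$h=0$.

2. Since $\mu$ is finite, $B_0$ is the element of $\hh$ with density $-1$. Let
$f\in\hh$ vanish on $\ZZ(B_0)$. After subtracting a multiple of $B_0$ we may
assume that $\int\hat f\,d\mu=0$. The entire function $h=-f/B_0$ is of finite
order and satisfies $h\,\Ca1=\Ca\hat f$. Multiplying by $z$ and using
\eqref{shift}, we obtain $h\cdot(\mu(T)+\Ca t)=\Ca(t\hat f)$. Again $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\phi(z)=\sum_n\mu_n/(t_n-z)$, and define $\tilde\phi$ in the same way for
the second space. By hypothesis, the function
$$
h=\frac{\tilde B_\alpha B_\beta}{B_\alpha\tilde B_\beta}-1
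=\frac{(\beta-\alpha)(\tilde\phi-\phi)}{(\alpha+\phi)(\beta+\tilde\phi)}
$$
is entire and of finite order. Put $\psi=C(|\phi|+|\tilde\phi|)$, where $C$ is
the largest of the numbers $2/|\alpha|$, $2/|\beta|$ and
$4|\beta-\alpha|/|\alpha\beta|$. Then $|h|\le\psi$ wherever $\psi<1$, so $h=0$
by Lemmas \ref{mean} and \ref{liou}. Thus $\phi=\tilde\phi$. Comparing poles
and residues, we get $T=\tilde T$ and $\mu=\tilde\mu$. In particular, $A$ and
$\tilde A$ have the same zeros.
\end{proof}

\section{Riesz bases at the zeros of $B_\gamma$}
\label{riesz}

\begin{proof}[Proof of Theorem \ref{bas}]
Put $\Phi=B_\gamma/A$ and $x_s(t)=(t-s)^{-1}$ for $s\in\ZZ(B_\gamma)$. Since
$f(s)=-A(s)\int\hat f x_s\,d\mu$, the density of $K_s$ is a nonzero multiple
of $\overline{x_s}$. So we must show that the normalized functions $x_s$ form
a Riesz basis in $L^2(\mu)$. They are complete by Theorem \ref{comp}. Moreover,
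\begin{equation}
\label{bio}
\int x_sx_{s'}\,d\mu=\frac{\Phi(s)-\Phi(s')}{s-s'}=0\quad(s\ne s'),
\qquad \int x_s^2\,d\mu=\Phi'(s)\ne0 .
\end{equation}

\smallskip
\noindent
{\it Step 1. A consequence of separation.} We claim that
\begin{equation}
\label{sigma}
\sigma=\sup_n\sum_{k\ne n}\frac{\mu_k}{|t_k-t_n|^2}<\infty .
\end{equation}
The terms with $|t_k-t_n|\ge1$ contribute at most $\mu(T)$. Put
$d_k=(1+|t_k|)^{-N}$. For the remaining $k$ we have $d_k\asymp d_n$, so the
points $\zeta_k=(t_k-t_n)/d_n$ are separated from each other and from $0$ by a
constant independent of $n$. We may assume that $p>1$; let $q$ be the
conjugate exponent. As $2q>2$, comparison with an area integral gives
$\sum|\zeta_k|^{-2q}\lesssim1$. By H\"older's inequality, the remaining terms
add up to $\lesssim\sum\mu_kd_k^{-2}|\zeta_k|^{-2}\lesssim1$.

\smallskip
\noindent
{\it Step 2. A zero near $t_n$.} The sums
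$\varepsilon_n=\sum_{k\ne n}\mu_k/|t_k-t_n|$ tend to zero. Indeed, for fixed
$K$ the terms with $k\le K$ tend to zero, and the others add up to at most
$(\sigma\sum_{k>K}\mu_k)^{1/2}$.

Put $r_n=2\mu_n/|\gamma|$. Since $\mu_n\to0$, condition \eqref{sigma} shows
that for large $n$
$$
|t_k-t_n|\ge(\mu_n/\sigma)^{1/2}\ge2r_n,\qquad k\ne n.
$$
Hence the discs $D(t_n,r_n)$ with large $n$ are disjoint, and in the closure
of such a disc $|t_k-z|\ge|t_k-t_n|/2$ for all $k\ne n$. For large $n$ we
therefore have, on its boundary,
$$
\big|(t_n-z)\Phi(z)-\gamma(t_n-z)\big|\le\mu_n+2r_n\varepsilon_n
<2\mu_n=|\gamma(t_n-z)| .
$$
By Rouch\'e's theorem, the function $(t_n-z)\Phi(z)$ has a zero
$s_n\in D(t_n,r_n)$. Its value at $t_n$ is $\mu_n\ne0$, so
$s_n\in\ZZ(B_\gamma)$.

\smallskip
\noindent
{\it Step 3. Comparison with the standard basis.} The functions
$e_n=\mu_n^{-1/2}\mathbf{1}_{\{t_n\}}$ form an orthonormal basis of
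$L^2(\mu)$. For large $n$ put $y_n=\mu_n^{-1/2}(t_n-s_n)x_{s_n}$. Then
$$
\|y_n-e_n\|^2=\frac{|t_n-s_n|^2}{\mu_n}\sum_{k\ne n}\frac{\mu_k}{|t_k-s_n|^2}
\le\frac{16\,\sigma}{|\gamma|^2}\,\mu_n .
$$
Choose $n_0$ with $\sum_{n>n_0}\|y_n-e_n\|^2<1$. The operator which fixes
$e_1,\dots,e_{n_0}$ and sends $e_n$ to $y_n$ for $n>n_0$ differs from the
identity by less than $1$ in norm, so it is invertible. Thus
$\{y_n\}_{n>n_0}$ is a Riesz basis in a closed subspace $Y$ of codimension
$n_0$. By \eqref{bio}, the functions $x_s$ with $s\notin\{s_n\}_{n>n_0}$ are
linearly independent modulo $Y$, so there are finitely many of them. By
completeness they span a complement of $Y$. Hence the whole normalized system
is a Riesz basis.
\end{proof}

\section{Subspaces of finite codimension}
\label{codim}

\begin{proof}[Proof of Theorem \ref{dom}]
Write $\DD=\DD_{z^N}$.

\smallskip
\noindent
{\it Step 1. A nearly invariant subspace $\hh_0$ of codimension $N$ contains
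$\DD$.} Let $f\in\DD$. The $N+1$ elements $f,zf,\dots,z^Nf$ of $\hh$ are
linearly dependent modulo $\hh_0$, so $pf\in\hh_0$ for some polynomial
$p\ne0$. Dividing by the linear factors of $p$ one at a time, we get
$f\in\hh_0$.

\smallskip
\noindent
{\it Step 2. A function $g\in\hh$ is orthogonal to $\DD$ if and only if
$\hat g=\bar p$ on $T$ for a polynomial $p$ of degree less than $N$.}
Sufficiency is \eqref{mom}. Conversely, let $g\perp\DD$, and choose $p$ of
degree less than $N$ with $\bar p=\hat g$ at $t_1,\dots,t_N$. For $m>N$ the
function
$$
f_m(z)=\frac{A(z)}{(z-t_1)\cdots(z-t_N)(z-t_m)}
$$
belongs to $\DD$, by partial fractions. Its density is nonzero exactly at
$t_1,\dots,t_N$ and $t_m$. By \eqref{mom},
$$
0=(f_m,g)-\int p\hat f_m\,d\mu
=\hat f_m(t_m)\big(\,\overline{\hat g(t_m)}-p(t_m)\big)\mu_m .
$$
Thus $\hat g=\bar p$ at $t_m$ as well.

\smallskip
\noindent
{\it Step 3. Conclusion.} By Step 2, $\dim\DD^\perp\le N$, with equality
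exactly when all polynomials of degree less than $N$ belong to $L^2(\mu)$.
This proves that (ii) and (iii) are equivalent, and that in this case
\begin{equation}
\label{clos}
\clos\DD=\{G_0,\dots,G_{N-1}\}^\perp
=\Big\{f\in\hh:\ \int p\hat f\,d\mu=0\ \text{ whenever }\deg p<N\Big\}.
\end{equation}
If (i) holds, then $\clos\DD\subset\hh_0$ by Step 1. Since
$\dim\DD^\perp\le N$, we get $\hh_0=\clos\DD$. This gives (ii) and uniqueness.

It remains to see that, under (iii), the subspace \eqref{clos} is nearly
invariant. Let $f$ belong to it, let $f(w)=0$, and let $u$ be the density of
$f/(z-w)$. For $\deg p<N$ write $p(t)=p(w)+(t-w)q(t)$. By Lemma \ref{div} and
\eqref{clos},
$$
\int pu\,d\mu=p(w)\int u\,d\mu+\int q\hat f\,d\mu=0 .
$$
Hence $f/(z-w)\in\clos\DD$, and (i) follows.
\end{proof}

\section{Polynomial density and the chain of nearly invariant subspaces}
\label{poly}

\begin{proof}[Proof of Theorem \ref{stro}]
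$1\Rightarrow2$. By Theorem \ref{dom}, $L^2(\mu)$ contains all polynomials.
The subspace $\bigcap_N\clos\DD_{z^N}$ is nearly invariant and has infinite
codimension, so it is zero. By \eqref{clos}, this means that no nonzero
element of $L^2(\mu)$ annihilates all polynomials.

\smallskip
$2\Rightarrow1$. Theorem \ref{dom} provides a nearly invariant subspace of each
finite codimension. Now let $\hh_0\ne\{0\}$ be nearly invariant, and let
$g\perp\hh_0$. For $f\in\hh_0$ define the entire function
$f_g=A\,\Ca(\hat f\,\overline{\hat g})$, which is of finite order by Lemma
\ref{mean}. If $f,F\in\hh_0$ and $w\notin T$, then $(F(w)f-f(w)F)/(z-w)$ lies
in $\hh_0$. Its orthogonality to $g$ reads
$$
F(w)f_g(w)=f(w)F_g(w).
$$
So the meromorphic function $h=f_g/f$ is the same for all nonzero
$f\in\hh_0$. Since zeros can be divided out in $\hh_0$, at each point of $\co$
some $f\in\hh_0$ is nonzero. Consequently $h$ is entire, and hence of finite
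order. Moreover, $f_g(t_n)=f(t_n)\overline{\hat g(t_n)}$ for all $f\in\hh_0$,
so $\hat g=\bar h$ on $T$.

Fix a nonzero $f\in\hh_0$. As the polynomials are dense, there is a least
$k\ge0$ such that $c=\int t^k\hat f\,d\mu\ne0$. Applying \eqref{shift} $k+1$
times with $w=0$, we get $z^{k+1}\Ca\hat f=c+\Ca(t^{k+1}\hat f)$. Therefore
$$
h\cdot\big(c+\Ca(t^{k+1}\hat f)\big)=z^{k+1}\,\Ca(\hat f\,\overline{\hat g}),
$$
and $h$ is a polynomial of degree at most $k$ by Corollary \ref{cor}. The
number $k$ does not depend on $g$, and $h$ determines $g$. Thus
$\dim\hh_0^\perp\le k+1$.
\end{proof}

\begin{remark}
By Theorem \ref{dom}, under the equivalent conditions of Theorem \ref{stro}
the nonzero nearly invariant subspaces form the single chain
$\hh\supset\clos\DD_z\supset\clos\DD_{z^2}\supset\cdots$.
\end{remark}

\end{document}
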